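\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\D{\mathcal{D}}
\newcommand\F{\mathcal{F}}
\newcommand\T{\mathcal{T}}
\newcommand\OO{\mathcal{O}}
\newcommand\PP{\mathbb{P}}
\newcommand\p{\partial}
\newcommand\la{\lambda}
\newcommand\kk{{\bf k}}

\begin{document}

\title{Involutive scroll structures of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scroll structure on a manifold $M$ is a field of rational normal scrolls in $\PP T^*M$. Ferapontov and Kruglikov described generic involutive structures of types $S_{1,2}$ and $S_{2,2}$ by means of the hierarchy of conformal self-duality equations. We prove that this hierarchy governs every involutive structure of every type $S_{k,l}$.

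For $|k-l|\le1$ these structures depend on $3(k+l)$ functions of 3 variables, as was conjectured. For $|k-l|\ge2$ they come from a triangular reduction of the hierarchy and depend on $k+l$ functions of 3 variables. There is exactly one exception, the space of conics in $\PP^3$. The normal form holds for scrolls of any dimension, and we obtain the functional count for all balanced ones.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scroll structures and involutivity}

Let $\kk=(k_1,\dots,k_m)$, where $1\le k_1\le\dots\le k_m$, and put $d=k_1+\dots+k_m$. A scroll structure of type $S_\kk$ on a manifold $M$ of dimension $d+m$ is given locally by one-forms
\begin{equation}\label{scroll}
\omega^a(\la)=\omega^a_0+\la\omega^a_1+\dots+\la^{k_a}\omega^a_{k_a},\qquad a=1,\dots,m,
\end{equation}
whose coefficients form a coframe. The spans $\langle\omega^1(\la),\dots,\omega^m(\la)\rangle$, $\la\in\PP^1$, sweep out an $m$-dimensional scroll of degree $d$ in each $\PP T^*_xM$. Only this ruled variety is part of the structure. In particular, $\la$ is defined up to M\"obius transformations depending on the point of $M$. The rulings form a $\PP^1$-bundle $\hat M\to M$, the correspondence space. We call the type {\it balanced} if $k_m-k_1\le1$. For $m=2$ we write $\kk=(k,l)$.

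The kernels $\omega^1(\la)=\dots=\omega^m(\la)=0$ are the {\it $\alpha$-subspaces}, and a submanifold having only such tangent spaces is an {\it $\alpha$-manifold}. The next definition is that of \cite{FK}, where $m=2$.

\medskip
\noindent{\bf Definition.} An {\it involutive scroll structure} (ISS) is a scroll structure in which each $\alpha$-subspace is a tangent space of an $\alpha$-manifold.
\medskip

We work locally, in the real $C^\infty$ or the holomorphic category. Counts of arbitrary functions refer to analytic structures.

\subsection{Earlier work}

ISS of type $S_{1,1}$ are half-flat conformal structures \cite{Penrose}. They depend on 6 functions of 3 variables \cite{Grossman,DFK}. The types $(1,\dots,1)$ are the Segre structures studied in \cite{Grossman}. The case $m=1$, which behaves differently, is treated in \cite{FK1}.

Ferapontov and Kruglikov \cite{FK} proved that generic ISS of types $S_{1,2}$ and $S_{2,2}$ are governed by the first flows of the hierarchy of conformal self-duality equations \cite{BDM,B16}, and depend on 9 and 12 functions of 3 variables. They conjectured the same description for $S_{k-1,k}$ and $S_{k,k}$, with $6k-3$ and $6k$ functions. They left the types with $l\ge k+2$ open, and their calculations suggested that these do not come from the hierarchy or its reductions.

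We use two ideas from other work. The first is to take Laurent coefficients of twistor functions as coordinates. This is standard for the hyper-K\"ahler hierarchy \cite{DM}, and it underlies Bogdanov's $(m+2)$-dimensional hierarchy \cite{B09}. The second comes from Shen's study \cite{Shen} of rational curves with unbalanced normal bundle on projective threefolds. Shen considers the surfaces swept out along the more positive summand, and separates a fibration case from a conic case. He proves that conics in $\PP^3$ are the only unbalanced family of very free curves on Fano threefolds of Picard number one. Theorem \ref{t3} below is a local counterpart, proved without any algebraicity or compactness.

\subsection{The governing system}

Take coordinates $x^a_i$, $0\le i\le k_a$, and write $\p_{a,i}=\p/\p x^a_i$. Capital indices $I=(a,i)$, $J=(b,j)$, $L$ run over the $d$ pairs with $0\le i<k_a$. We put $I^\pm=(a,i\pm1)$. The unknowns are $m+1$ functions
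$$
(U^0,U^1,\dots,U^m)=(w,u^1,\dots,u^m),
$$
and subscripts on them denote derivatives. Define
$$
K=\sum_a\sum_{i=0}^{k_a-1}(i+1)\,x^a_{i+1}\p_{a,i},\qquad
N_I=\p_{I^+}+\sum_c u^c_I\,\p_{c,0}-w_IK.
$$
The system $\Sigma_\kk$ consists of the second-order equations
\begin{equation}\label{sys}
F^A_{IJ}:=N_I(U^A_J)-N_J(U^A_I)+i\,w_JU^A_{I^-}-j\,w_IU^A_{J^-}=0,\qquad A=0,\dots,m.
\end{equation}
Its Lax distribution is spanned by
\begin{equation}\label{lax}
X_I=N_I-\la\p_I+w_I\p_\la .
\end{equation}
We call a germ of a solution at $x=0$ {\it normalised} if $du^1(0)=\dots=du^m(0)=0$.

\subsection{Main results}

\begin{theorem}\label{t1}
Let $m\ge2$ and let $\kk$ be arbitrary. Near every point, an ISS of type $S_\kk$ admits coordinates and a parameter $\la$ in which its $\alpha$-subspaces are $\langle N_I-\la\p_I\rangle$, for a normalised solution of $\Sigma_\kk$. The scroll is the characteristic variety of $\Sigma_\kk$ on this solution. If $\kk$ is balanced, every normalised solution defines an ISS of type $S_\kk$.

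The system $\Sigma_\kk$ is equivalent to a truncation of the hierarchy of \cite{B09}, which for $m=2$ is the hierarchy of conformal self-duality equations.
\end{theorem}

The equivalence is made precise in Proposition \ref{hier}.

\begin{theorem}\label{t2}
For $m\ge2$, ISS of a balanced type $S_\kk$ depend locally on $(m+1)d$ arbitrary functions of $m+1$ variables. In particular, ISS of types $S_{k-1,k}$ and $S_{k,k}$ depend on $6k-3$ and $6k$ functions of 3 variables, respectively.
\end{theorem}

\begin{theorem}\label{t3}
Let $l\ge k+2$. For an ISS of type $S_{k,l}$ on a connected manifold, exactly one of the following holds.
\begin{itemize}
\item[(a)] Near every point it is given by a normalised solution of $\Sigma_{(k,l)}$ in which $w$ and $u^1$ depend only on $x^1_0,\dots,x^1_k$.
\item[(b)] The type is $S_{2,4}$, and near every point the structure is equivalent to that of the space of conics in $\PP^3$.
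\end{itemize}
Conversely, every solution as in (a) defines an ISS of type $S_{k,l}$. These structures depend locally on $k+l$ arbitrary functions of 3 variables.
\end{theorem}

Section \ref{sec:ex} constructs ISS from solutions and gives examples. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{sec:gen}, and Theorem \ref{t3} in Section \ref{sec:unb}.

\section{Examples of ISS}\label{sec:ex}

\subsection{Scroll structures on solutions}\label{sec:sol}

The vector fields $E_0=\p_\la-K$ and $E_a=\p_{a,0}$ commute. With $Z_I=\p_{I^+}-\la\p_I$ we have $X_I=Z_I+U^A_IE_A$, summed over $A$. The fields $X_I,E_A$ form a frame for every finite $\la$. From $[\p_{a,i},K]=i\,\p_{a,i-1}$ we get
$$
[Z_I,Z_J]=[Z_I,E_a]=0\quad(a\ge1),\qquad [Z_I,E_0]=-i\,Z_{I^-}.
$$
Substituting $Z_{I^-}=X_{I^-}-U^A_{I^-}E_A$ gives, for arbitrary functions $U^A$,
\begin{equation}\label{comm}
[X_I,X_J]=F^A_{IJ}E_A-i\,w_JX_{I^-}+j\,w_IX_{J^-}.
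\end{equation}
Thus $\Sigma_\kk$ is the Frobenius condition for $\langle X_I\rangle$.

The symbol of $F_{IJ}$ at a covector $\xi$ is $\xi(N_I)\xi(\p_J)-\xi(N_J)\xi(\p_I)$ times the identity matrix. All these expressions vanish exactly when $\xi$ annihilates $\langle N_I-\la\p_I\rangle$ for some $\la\in\PP^1$.

\begin{lemma}\label{coframe}
For a normalised solution and an index $a$ with $k_a\ge k_m-1$, there is a one-form $\omega^a(\la)$ near $x=0$, polynomial of degree $k_a$, which annihilates all $N_I-\la\p_I$ and equals $\sum_i\la^idx^a_i$ at $x=0$.
\end{lemma}

\begin{proof}
Consider the linear map $\xi(\la)\mapsto\bigl(\xi(\la)(N_I-\la\p_I)\bigr)_I$, from covectors of degree $\le k_a$ in $\la$ to $d$-tuples of polynomials of degree $\le k_a+1$. At $x=0$ we have $N_I=\p_{I^+}$, and the map splits into $m$ blocks. The $b$-th block has source of dimension $(k_a+1)(k_b+1)$ and target of dimension $(k_a+2)k_b$. Its kernel consists of polynomial multiples of $\sum_j\la^jdx^b_j$ and has dimension $k_a-k_b+1\ge0$. Hence the map is onto at $x=0$, and its kernel is a vector bundle nearby.
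\end{proof}

For balanced $\kk$ the lemma supplies all the forms \eqref{scroll}. The leaves of $\langle X_I\rangle$ project to $\alpha$-manifolds; at $\la=\infty$ one uses the generators $\la^{-1}X_I$. So each normalised solution defines an ISS, which is its characteristic variety.

\subsection{Three examples}\label{sec:three}

\noindent{\bf Half-flat conformal structures.} For $\kk=(1,1)$, the substitution $v=u^1-x^1_1w$, $u=u^2-x^2_1w$ turns \eqref{lax} into the Lax pair of \cite{BDM,DFK}.

\medskip
\noindent{\bf A scalar reduction.} For any $k\le l$, put $w=u^1=0$ and $u^2=v$. Then \eqref{sys} becomes
$$
v_{I^+J}-v_{IJ^+}+v_I\,\p_{2,0}v_J-v_J\,\p_{2,0}v_I=0.
$$
Its normalised solutions carry the ISS of type $S_{k,l}$ given by
$$
\omega^1=\sum_{i=0}^k\la^idx^1_i,\qquad
\omega^2=\sum_{i=0}^l\la^idx^2_i-\sum_{a=1}^2\ \sum_{0\le j<i\le k_a}\la^{i-1-j}(\p_{a,j}v)\,dx^a_i.
$$

\noindent{\bf Conics.} Let $M^8$ be the space of smooth conics $C\subset\PP^3$ (with real points, in the real case). Then $T_CM=H^0(N_C)$, where $N_C=\OO(2)\oplus\OO(4)$ and $\OO(4)$ is the normal bundle of $C$ in its plane. Evaluation of sections at the points of $C$ defines an $S_{2,4}$ structure. It is involutive, because the conics through a fixed point form an $\alpha$-manifold.

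\section{General involutive scroll structures}\label{sec:gen}

Consider an ISS with $m\ge2$. Let $e_{a,i}$ be the frame dual to $\omega^a_i$. The $\alpha$-subspaces are spanned by $V_I=e_{I^+}-\la e_I$. Brackets of the $V_I$ are taken with $\la$ constant.

\begin{lemma}\label{lift}
The lifts of $\alpha$-manifolds to $\hat M$ are the integral manifolds of an integrable distribution $\D$ of rank $d$. It is spanned by fields $\hat V_I=V_I+s_I\p_\la$, where $s_I$ is a polynomial in $\la$ of degree at most 3, and
\begin{equation}\label{basic}
\omega^c([V_I,V_J])=s_I\,\omega^c(e_J)-s_J\,\omega^c(e_I).
\end{equation}
\end{lemma}

\begin{proof}
A lifted $\alpha$-manifold is tangent to fields $V_I+s_I\p_\la$, for some functions $s_I$ on it. Their brackets project to $[V_I,V_J]-s_Ie_J+s_Je_I$, which gives \eqref{basic}. Taking $c=b\ne a$ we obtain
$$
\la^js_I=\omega^b([V_I,V_{b,j}]).
$$
A lift passes through every point of $\hat M$. So the case $j=0$ determines $s_I$ everywhere as a polynomial in $\la$, and the case $j=k_b-1$ bounds its degree by 3. The parameter $1/\la$ covers $\la=\infty$. The resulting distribution has an integral manifold through each point, and is therefore integrable.
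\end{proof}

\subsection{Normal form: proof of Theorem \ref{t1}}\label{sec:nf}

We look for first integrals of $\D$ with the following expansions at $\la=\infty$:
\begin{equation}\label{psi}
\Psi^0=\la+\frac w\la+O(\la^{-2}),\qquad
\Psi^a=\sum_{i=0}^{k_a}x^a_i\la^i+\frac{u^a}\la+O(\la^{-2}).
\end{equation}
Only formal Laurent expansions are used, so analyticity is not needed.

\begin{lemma}\label{shape}
Let $x^a_i$ be coordinates on $M$. Suppose that $X=P-\la Q+s\p_\la$ annihilates the series \eqref{psi}, where $P,Q$ are vector fields on $M$ and $s$ is polynomial in $\la$. Then $Q=\sum q^I\p_I$ and $X=\sum q^IX_I$ for some functions $q^I$ on $M$.
\end{lemma}

\begin{proof}
The equation $X\Psi^0=0$ reads $s\,(1+O(\la^{-2}))=Q(w)+O(\la^{-1})$, so $s=Q(w)$. The coefficient of $\la^{k_a+1}$ in $X\Psi^a=0$ gives $Q(x^a_{k_a})=0$, that is, $Q=\sum q^I\p_I$. The coefficients of $\la^i$, $0\le i\le k_a$, give
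$$
P(x^a_i)=Q(x^a_{i-1})-(i+1)\,x^a_{i+1}Q(w),
$$
where $x^a_{-1}$ stands for $u^a$ and $x^a_{k_a+1}=0$. This says that $P=\sum q^IN_I$.
\end{proof}

Fix $o\in M$ and put $\zeta=1/\la$. Let $Z$ be the local leaf space of $\D$ near the point $\zeta=0$ over $o$; it has dimension $m+1$. The fibre over $o$ maps locally to an embedded curve in $Z$, whose conormal bundle has the frame $\zeta^{k_a}\omega^a(1/\zeta)$. Hence there are first integrals $T,Y^1,\dots,Y^m$ such that
$$
T=\zeta,\qquad Y^a=0,\qquad dY^a=\zeta^{k_a}\omega^a(1/\zeta)\qquad\text{along the fibre over }o.
$$
On each nearby fibre $T$ has a simple zero, and there is a unique projective parameter $\zeta$ with $T=\zeta+O(\zeta^3)$ at that zero. We pass to this parameter, which changes nothing over $o$. Put
$$
\Psi^0=T^{-1},\qquad\Psi^a=Y^aT^{-k_a},
$$
and define functions $x^a_i,u^a,w$ on $M$ by \eqref{psi}.

Over $o$ we have $\Psi^a=0$ and $d\Psi^a=\omega^a(\la)$. So $x^a_i=0$, $dx^a_i=\omega^a_i$ and $du^a=0$ at $o$. In particular, the $x^a_i$ are coordinates. Apply Lemma \ref{lift} in the new parameter, and then Lemma \ref{shape} to the fields $\hat V_I$. We obtain $\D=\langle X_I\rangle$, and \eqref{comm} shows that $U$ is a normalised solution. Together with Section \ref{sec:sol}, this proves the first paragraph of Theorem \ref{t1}.

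\subsection{Identification with the hierarchy}

\begin{lemma}\label{dress}
For every germ of a solution of $\Sigma_\kk$ at $x=0$, the distribution $\langle X_I\rangle$ has first integrals of the form \eqref{psi}.
\end{lemma}

\begin{proof}
The fields $\zeta X_I=-\p_I+\zeta N_I-\zeta^3w_I\p_\zeta$ are tangent to $\{\zeta=0\}$. For small $\zeta$, their span is transversal to $S=\{x^a_i=0,\ i<k_a\}\subset\hat M$. Let $T,Y^a$ be the first integrals whose restrictions to $S$ are the regular functions
$$
T=(\la+w/\la)^{-1},\qquad Y^a=T^{k_a}(x^a_{k_a}\la^{k_a}+u^a/\la).
$$
Then $T$ has a simple zero along $\{\zeta=0\}$, so $\Psi^0=T^{-1}$ and $\Psi^a=Y^aT^{-k_a}$ have Laurent expansions.

Let $R$ be the difference between $\Psi^A$ and the terms displayed in \eqref{psi}. It vanishes on $S$, and \eqref{lax} gives $X_IR=O(\la^{-1})$. Suppose that $R=\rho\la^n+O(\la^{n-1})$ with $n\ge-1$. Then $X_IR=-(\p_I\rho)\la^{n+1}+O(\la^n)$, so $\p_I\rho=0$ for all $I$. As $\rho$ vanishes on $S$, it is zero. Hence $R=O(\la^{-2})$.
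\end{proof}

The hierarchy of \cite{B09} is a condition on formal series
\begin{equation}\label{times}
\Psi^0=\la+O(\la^{-1}),\qquad\Psi^a=\sum_{n\ge0}t^a_n(\Psi^0)^n+O(\la^{-1}),
\end{equation}
whose coefficients depend on the times $t^a_n$. Let $\Theta=d\Psi^0\wedge\dots\wedge d\Psi^m$, and let $\Delta$ be its coefficient of $d\la\wedge dt^1_0\wedge\dots\wedge dt^m_0$. The condition is that $\Delta^{-1}\Theta$ contain no negative powers of $\la$. In the {\it $\kk$-truncation} only the times with $n\le k_a$ are present.

\begin{prop}\label{hier}
Re-expanding a solution of the $\kk$-truncation near $t=0$ in the form \eqref{psi} gives a solution of $\Sigma_\kk$. Every germ of a solution of $\Sigma_\kk$ at $x=0$ arises in this way.
\end{prop}

\begin{proof}
Comparison of \eqref{psi} with \eqref{times} expresses $x$ as a unipotent matrix of functions applied to $t$. So near the origin the $x^a_i$ are coordinates if and only if the $t^a_n$ are. The forms
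$$
\vartheta^a=d\Psi^a-\frac{\p\Psi^a}{\p\Psi^0}\,d\Psi^0=\sum_{n=0}^{k_a}(\Psi^0)^ndt^a_n+O(\la^{-1})
$$
contain no $d\la$, and $\Theta=d\Psi^0\wedge\vartheta^1\wedge\dots\wedge\vartheta^m$. The matrix of values of $(d\Psi^0,\vartheta^a)$ on $(\p_\la,\p/\p t^b_0)$ is $1+O(\la^{-1})$.

Start with a solution of $\Sigma_\kk$, and take the $\Psi^A$ of Lemma \ref{dress}. Contracting the coordinate volume form in $(\la,t)$ with all $X_I$ gives a nonzero form $\Omega$, polynomial in $\la$ and proportional to $\Theta$. Thus $\Omega=\Omega_0\Delta^{-1}\Theta$, where $\Omega_0$ is a coefficient of $\Omega$. Now compare the coefficients of $d\la\wedge dt^1_{k_1}\wedge\dots\wedge dt^m_{k_m}$. For $\Delta^{-1}\Theta$ it is $\la^d(1+O(\la^{-1}))$. For $\Omega$ it is a $d\times d$ determinant with entries affine in $\la$. So the polynomial $\Omega_0$ has degree zero, and $\Delta^{-1}\Theta$ is polynomial.

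Conversely, suppose that $\Delta^{-1}\Theta$ is polynomial. Modulo polynomial fields in its kernel, every polynomial field is then a polynomial combination of $\p_\la$ and the $\p/\p t^b_0$. Consequently, a polynomial field on which $d\Psi^0$ and all $\vartheta^a$ are $O(\la^{-1})$ annihilates the $\Psi^A$.

For $Q=\p/\p t^a_n$ with $n<k_a$, there is a vector field $P$ on $M$ with $\vartheta^b(P)=\la\vartheta^b(Q)+O(\la^{-1})$ for all $b$, since the right-hand side is $O(\la^{k_b})$. Then $P-\la Q+Q(w)\p_\la$ annihilates the $\Psi^A$. These are $d$ independent fields, so by Lemma \ref{shape} all $X_I$ annihilate the $\Psi^A$. Since $E_A\Psi^{A'}=\delta_A^{A'}+O(\la^{-1})$, formula \eqref{comm} gives $F^A_{IJ}=0$.
\end{proof}

This completes the proof of Theorem \ref{t1}.

\subsection{Functional freedom: proof of Theorem \ref{t2}}\label{sec:count}

Let $\Lambda$ be the $(m+1)$-dimensional linear subspace spanned by
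$$
\p_{1,0},\qquad\p_{a,k_a}-\p_{a+1,0}\quad(1\le a<m),\qquad\p_{m,k_m}.
$$
Choose linear coordinates $y^1,\dots,y^{d-1},z^0,\dots,z^m$ with $\Lambda=\{y=0\}$.

\begin{prop}\label{cauchy}
Let $m\ge1$ and let $\kk$ be arbitrary. Normalised analytic solutions of $\Sigma_\kk$ correspond bijectively to their Cauchy data $U^A|_\Lambda$, $\p_{y^\mu}U^A|_\Lambda$. These are $(m+1)d$ analytic germs in $m+1$ variables, subject only to $du^a(0)=0$.
\end{prop}

\begin{proof}
We use Riquier's theorem \cite{Riquier}. It applies to an analytic system solved for its leading derivatives, with respect to a ranking that refines the order and treats all unknowns alike. If the cross-derivative conditions hold by virtue of the system, then any convergent choice of parametric Taylor coefficients determines a unique analytic solution. We work near a 1-jet with $x=0$ and $du^a=0$, at which $N_I=\p_{I^+}$.

{\it Solved form.} Number the indices $I$ lexicographically by $\mu=0,\dots,d-1$. A covector conormal to $\Lambda$ has $\xi(\p_I)=\eta_\mu$ and $\xi(\p_{I^+})=\eta_{\mu+1}$, where $\eta_0=\eta_d=0$ and the other $\eta_\mu$ are free. The symbols restrict to $\eta_{\mu+1}\eta_\nu-\eta_\mu\eta_{\nu+1}$. Modulo these $\binom d2$ quadrics,
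$$
\eta_\mu\eta_\nu\equiv\eta_{\mu-1}\eta_{\nu+1}\equiv\dots\equiv0\qquad(1\le\mu\le\nu\le d-1).
$$
So they form a basis of the quadrics in $\eta_1,\dots,\eta_{d-1}$, and \eqref{sys} can be solved for all $U^A_{y^\mu y^\nu}$. These are the leading derivatives if we rank first by order and then by the number of $y$-differentiations. The parametric data are the Cauchy data in the statement.

{\it Compatibility.} The relations among the monomials $\eta_\mu\eta_\nu$ are generated by linear ones, so it suffices to check conditions of order three. Fix a 2-jet with $F=0$, and an index $A$. The $(d+m)\binom d2$ first total derivatives of the $F^A_{IJ}$ are affine functions of the third derivatives of $U^A$. The Jacobi identity and \eqref{comm} give $\sum_{\rm cyc}X_I(F^A_{JL})=0$ at this jet, that is,
\begin{equation}\label{syz}
\sum_{\rm cyc}\p_IF^A_{JL}=0,\qquad\sum_{\rm cyc}N_IF^A_{JL}=0.
\end{equation}
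We claim that these $2\binom d3$ relations are independent. It is enough to check this for $N_I=\p_{I^+}$. A dependence is a pair of skew arrays $\gamma^{IJL},\delta^{IJL}$ with
$$
\gamma^{(a,i)JL}+\delta^{(a,i-1)JL}=0\qquad(0\le i\le k_a),
$$
where entries with an index out of range are zero. Then $\gamma^{(a,0)JL}=0$, and skew-symmetry gives $\gamma^{(a,i)(b,j)L}=\gamma^{(a,i-1)(b,j+1)L}$. By induction on $i$ we get $\gamma=0$, and hence $\delta=0$.

Our affine functions therefore span a space of dimension at most
$$
(d+m)\binom d2-2\binom d3=\binom{d+1}3+(m+1)\binom d2 .
$$
This is the number of third derivatives of $U^A$ with at least two $y$-differentiations. Choose one prolonged solved equation for each such derivative. The chosen equations are triangular, hence independent, and so they span all the others. Thus all cross-derivative conditions hold.
\end{proof}

It remains to bound the freedom in the normal form of a given ISS. By Lemma \ref{dress}, every normal form comes from first integrals \eqref{psi}. These are functions on a local leaf space $Z^{m+1}$ with poles of orders at most $1,k_1,\dots,k_m$ along a hypersurface $\{T=0\}$. Their classes modulo $T^2$ determine $\la$, $x$ and $U$ through \eqref{psi}. The hypersurface and these classes are given by
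$$
1+3+\sum_a(k_a+2)=d+2m+4
$$
functions of $m$ variables. So this freedom does not affect the number of functions of $m+1$ variables. Theorem \ref{t2} now follows from Theorem \ref{t1} and Proposition \ref{cauchy}.

\section{Unbalanced scroll structures}\label{sec:unb}

We first allow any $m\ge2$. Suppose that $k=k_r$ and $l=k_{r+1}$ satisfy $l\ge k+2$. In this section $I=(a,i)$ has $a\le r$, and $J=(b,j)$ has $b>r$; the same applies to primed indices. Also $c\le r$. We repeatedly use the following fact about polynomials $g_0,\dots,g_n$ in $\la$:
\begin{equation}\label{deg}
g_{j+1}=\la g_j\ \text{ for all }j<n,\quad\deg g_n<n\qquad\Longrightarrow\qquad g_0=\dots=g_n=0.
\end{equation}

\subsection{The fibration}\label{sec:fib}

Let $\F=\langle e_{b,j}:b>r,\ 0\le j\le k_b\rangle$ be the common kernel of all the forms $\omega^c(\la)$. By \eqref{basic}, $\omega^c([V_{J'},V_J])=0$. The polynomials $\omega^c([V_{J'},e_{b,j}])$ have degree at most $k+1<k_b$, so they vanish by \eqref{deg}. A second application gives $\omega^c([e_{b',j'},e_{b,j}])=0$. Hence $\F$ is integrable. Let $\pi:M\to B$ be the local quotient.

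For $f\in\F$ put
$$
\beta^c_I(f)=\omega^c([f,V_I]),\qquad
\kappa^c_i(f)=\beta^c_{c,i+1}(f)-\la\beta^c_{c,i}(f)\quad(0\le i\le k_c-2).
$$
Both are tensorial in $f$. Their degrees in $\la$ are at most $k_c+1$ and $k_c+2$, respectively. Equation \eqref{basic} gives
\begin{equation}\label{beta}
\beta^c_I(e_{J^+})-\la\beta^c_I(e_J)=s_J\,\delta^c_a\,\la^i .
\end{equation}
So each of the expressions
$$
\beta^c_{a,i}\ \ (a\ne c),\qquad\beta^c_{c,0}-\beta^1_{1,0},\qquad\kappa^c_i
$$
is multiplied by $\la$ when its argument $e_J$ is replaced by $e_{J^+}$. By \eqref{deg}, the first two vanish, and $\kappa=0$ if $l\ge k+3$.

\begin{prop}\label{fibred}
Suppose that $\kappa=0$, and that either $l\ge4$ or $\kk=(1,3)$. Then the solution in Theorem \ref{t1} can be chosen so that $w,u^1,\dots,u^r$ depend only on the $x^a_i$ with $a\le r$.
\end{prop}

\begin{proof}
We now have $\beta^c_I(f)=\sigma(f)\,\omega^c(e_I)$ with $\sigma=\beta^1_{1,0}$. Taking $c=1$ and $I=(1,k_1-1)$ shows that $\sigma(f)$ is at most quadratic in $\la$. So the flow of $\hat f=f+\sigma(f)\p_\la$ acts projectively on the fibres of $\hat M$. Since $\omega^c([\hat f,V_I])=0$, the subspace $\langle\pi_*V_I\rangle\subset TB$ is constant along this flow.

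The projected $\alpha$-subspaces therefore form a $\PP^1$-bundle $\hat B\to B$, whose pull-back is $\hat M$. We may take $\la$ and the forms $\omega^c(\la)$ to be pulled back from $\hat B$. Then the $V_I$ are projectable and $\beta=0$. By \eqref{beta}, $s_J=0$.

The bracket $[V_J,\hat V_I]$ lies in $\D$ and projects to zero in $TB$. It is thus a combination of the $V_{J'}$, and its $\p_\la$-component $V_J(s_I)$ vanishes:
\begin{equation}\label{sI}
e_{b,j}(s_I)=\la^je_{b,0}(s_I),\qquad 0\le j\le k_b.
\end{equation}
If $l\ge4$, then \eqref{deg} shows that the $s_I$ are constant along $\F$.

Let $\kk=(1,3)$. There is only one index $I$; write $s_I=s=\sum_{n=0}^3p_n\la^n$. By \eqref{sI}, $e_{2,j}(p_n)=g\,\delta_{jn}$ for a function $g$ on $M$. Suppose that $g\ne0$ on an open set. There the $p_n$ are coordinates on the leaves of $\F$, and $e_{2,j}=g\,\p_{p_j}$. The polynomial
$$
G=\hat V_I(s)=V_I(s)+s\,\p_\la s=3p_3^2\la^5+\text{lower powers of }\la
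$$
is annihilated by all $V_J$, because $V_J(s)=0$ and $[V_J,\hat V_I]\in\langle V_{J'}\rangle$. Hence $\p_{p_3}G=\la^3\p_{p_0}G$, and so $\p_{p_3}^2G=\la^6\p_{p_0}^2G$. This is impossible, since the left-hand side contains the term $6\la^5$. Thus $g=0$, and again $s_I$ is constant along $\F$.

In both cases $\D$ projects to an integrable distribution on $\hat B$. In Section \ref{sec:nf} we may then choose $T,Y^1,\dots,Y^r$ among its first integrals. The functions $w,u^c,x^c_i$ become functions on $B$, as required.
\end{proof}

\subsection{The exceptional structure}

Now let $m=2$ and $l=k+2\ge4$, and write $\omega=\omega^1(\la)$. Fix $q\in B$ and let $\hat M_q$ be the part of $\hat M$ over $q$. On $\hat M_q$ we regard $\omega$ as a function with values in the fixed vector space $T^*_qB$. Each $x\in\pi^{-1}(q)$ defines a rational normal curve
$$
C_x=\{[\omega(x,\la)]\}\subset\PP T^*_qB=\PP^k .
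$$
With primes denoting $\p_\la$, we have
$$
f(\omega)(\pi_*V_I)=-\beta^1_I(f),\qquad\omega'(\pi_*V_I)=\la^i .
$$
So \eqref{beta} says that $\hat V_J(\omega)\in\langle\omega\rangle$. Up to sign, the $\kappa^1_i(f)$ are the components of $f(\omega)$ modulo $\langle\omega,\omega'\rangle$. Thus $\kappa$ is the normal variation of $C_x$ along $\F$, and its vanishing is independent of all choices.

\begin{lemma}\label{k2}
If $\kappa\ne0$ at some point $x$, then $k=2$.
\end{lemma}

\begin{proof}
We work with bundles on the complex projective line over $x$. All maps below are given by polynomials in $\la$ or $1/\la$, so they are algebraic even for $C^\infty$ structures. Recall that
$$
T\PP^k|_{C_x}=\OO(k+1)^{\oplus k},\qquad N_{C_x}=\OO(k+2)^{\oplus(k-1)}.
$$
The bundle $\T=T\hat M_q/\langle\hat V_J\rangle$ is an extension
$$
0\to\OO(2)\to\T\to\OO(k+2)\to0,
$$
where $\OO(2)=\langle\p_\la\rangle$. The differential of $[\omega]$ maps $\T$ to $T\PP^k|_{C_x}$, and induces the map $\OO(k+2)\to N_{C_x}$ given by $\kappa$. A nonzero map of this kind vanishes nowhere. Hence $\T$ is a subbundle of $\OO(k+1)^{\oplus k}$, with quotient $\OO(k+2)^{\oplus(k-2)}$. Equivalently, $W=\langle\omega,\omega',f(\omega):f\in\F\rangle$ has rank 3 everywhere.

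Write $\T=\OO(n_1)\oplus\OO(n_2)$ with $n_1\le n_2$. Since $n_1+n_2=k+4$ and $n_2\le k+1$, we have $n_1\ge3$. Second derivatives of $\omega$ modulo $W$ define the second fundamental form
$$
{\rm II}:S^2\T\to\OO(k+2)^{\oplus(k-2)}.
$$
It is well defined on $\T$ because $\hat V_J(\omega)\in\langle\omega\rangle$. Since $2n_2\ge n_1+n_2>k+2$, it vanishes whenever one argument lies in $\OO(n_2)$.

The component of $\OO(2)\to\T$ in $\OO(n_1)$ has a zero $\la_0$, because $n_1\ge3$. We may assume that $\la_0$ is finite. Then ${\rm II}(\p_\la,\cdot)=0$ at $\la_0$, and ${\rm II}(\p_\la,\p_\la)$ vanishes there to second order. The second statement means that $\omega''$ differs from a section of $W$ by $O((\la-\la_0)^2)$. The first means that the derivative of that section at $\la_0$ lies in $W$. So $\omega,\omega',\omega'',\omega'''$ all lie in the three-dimensional space $W$ at $\la_0$. For $k\ge3$ they are independent, hence $k=2$.
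\end{proof}

\begin{lemma}\label{conics}
Near a point where $\kappa\ne0$, the structure is that of conics in $\PP^3$.
\end{lemma}

\begin{proof}
Here $\dim B=3$, and $\kappa$ identifies $\F$ with $H^0(N_{C_x})$. So $x\mapsto C_x$ is a local diffeomorphism from $M$ to the bundle of conics in $\PP T^*B$. Choose coordinates on $B$, and shrink $M$ to $B\times\mathcal U$, where $\mathcal U$ is a convex open set of conics in an affine chart.

The map $[\omega]:\hat M\to\PP T^*B$ is a submersion. Its fibres are tangent to $\langle\hat V_J\rangle\subset\D$. They are connected, since passing through a point is a linear condition on a conic. So $\D$ descends to an integrable rank 2 distribution on the image, whose leaves are conormal lifts of surfaces in $B$. We will show that these surfaces are the planes of a flat projective structure.

For the surface through $q$ with conormal $\xi$, let $h(\xi)(v,v')=(\p_v\xi)(v')$, $v,v'\in\ker\xi$, be its second fundamental form in the chosen coordinates. With the coordinate basis $\epsilon_\mu$ and the coordinate cross product, put
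$$
g_{\mu\nu}(\xi)=h(\xi)(\xi\times\epsilon_\mu,\xi\times\epsilon_\nu).
$$
These functions are homogeneous of degree 3 on the open cone swept out by the conics of $\mathcal U$. On one conic,
$$
h(\omega)(\pi_*V_I,\pi_*V_{I'})=V_I(\omega)(\pi_*V_{I'})+s_I\la^{i'}
$$
has degree at most 4 in $\la$. Also, $\omega\times\epsilon_\mu$ is a combination of the $\pi_*V_I$ with coefficients affine in $\la$. So $g=g_{\mu\nu}$ has degree at most 6 in $\la$, and agrees on each conic with some cubic form.

We claim that $g$ is itself a cubic form. Fix a conic $C_1\in\mathcal U$. Choose $C_3$ close to $C_1$, meeting it in four distinct points. Then choose $C_2$ much closer to $C_1$, meeting it in four distinct points not on $C_3$. In the real case all these points can be taken real. Let $Q_1,Q_2$ be equations of $C_1,C_2$, and let $G_1,G_2$ be cubics agreeing with $g$ on them. The difference $G_1-G_2$ vanishes on $C_1\cap C_2$, so it equals $\ell_1Q_1+\ell_2Q_2$ with $\ell_1,\ell_2$ linear. Then $G=G_1-\ell_1Q_1$ agrees with $g$ on $C_1\cup C_2$.

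Every conic near $C_3$ meets this union in eight distinct points, and $g-G$ has degree at most 6 on it. Hence $g=G$ near $C_3$, and the fourth derivatives of $g$ vanish along $C_3$. Letting $C_3$ tend to $C_1$, we see that they vanish along $C_1$. As $C_1$ was arbitrary, the claim follows.

The cubics $g_{\mu\nu}$ are symmetric and satisfy $\sum_\mu\xi_\mu g_{\mu\nu}=0$. So they extend $h$ to a global section, over $\PP T_q^*B$, of the last bundle in the exact sequence
$$
0\to T_q^*B\otimes\OO\to S^2T_q^*B\otimes\OO(1)\to S^2(\ker\xi)^*\otimes\OO(1)\to0.
$$
Since $H^1(\PP^2,\OO)=0$, we have $h(\xi)(v,v')=\xi(\Gamma(v,v'))$ with $\Gamma\in S^2T_q^*B\otimes T_qB$. By linearity, $\Gamma$ can be chosen smoothly in $q$. Our surfaces are then totally geodesic for the torsion-free connection with Christoffel symbols $\Gamma$.

The curvature of this connection satisfies $\xi(R(v,v')v'')=0$ for $v,v',v''\in\ker\xi$. This holds for an open set of $\xi$, and hence for all $\xi$. The curvature tensors with this property form a proper $GL_3$-submodule containing the Ricci parts. The module of projective Weyl tensors is irreducible, so the Weyl tensor vanishes. In dimension 3 this implies projective flatness \cite{Weyl}.

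We may therefore identify $B$ with an open set of planes in $\PP^3$, in such a way that each of our surfaces consists of the planes through a fixed point. Then $\PP T^*_qB$ is the plane $q$ itself, and $C_x$ is a conic in it. The $\alpha$-manifolds consist of conics through a fixed point, as in Section \ref{sec:three}.
\end{proof}

\begin{lemma}\label{dich}
On a connected manifold, $\kappa$ vanishes either everywhere or nowhere.
\end{lemma}

\begin{proof}
By Lemma \ref{k2} we may assume that the type is $S_{2,4}$. The fibres of $\hat M$ map to curves in a local leaf space $Z^3$ of $\D$. Their 1-jets define a submersion $\hat M\to\PP TZ$, whose fibres are tangent to
$$
\D'=\langle\hat V_{1,1}-\la\hat V_{1,0},\ \ \hat V_{2,j+1}-\la\hat V_{2,j}\ (j=0,1,2)\rangle.
$$
Fix a connected fibre $\mathcal L$. The 2-jets of the curves define a map $\psi$ from $\mathcal L$ to an affine plane modelled on their common normal space. It is a submersion because $k,l\ge2$. Let $\tau$ be a vector function on $\mathcal L$ spanning the line $\omega=0$ in this normal space. The variation of this line along $X\in\D'$ is measured by $\omega([X,e_{2,0}])$. This equals $-\kappa^1_0(e_{2,0})$ for the first generator of $\D'$, and zero for the others. So $\kappa\ne0$ exactly where $\det(\tau,d\tau)\ne0$.

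Consider a component of $\{\kappa\ne0\}$ in $\mathcal L$. By Lemma \ref{conics}, the lines through $\psi$ in the direction $\tau$ all pass through one point $\psi_0$, the 2-jet of the common tangent line of the conics. Differentiating $\det(\psi-\psi_0,\tau)=0$ gives
$$
\det(d\psi,\tau)+\det(\psi-\psi_0,d\tau)=0.
$$
Both identities persist on the closure of the component. The term $\det(d\psi,\tau)$ is nowhere zero, so $\det(\tau,d\tau)\ne0$ on the closure. Hence the component is all of $\mathcal L$.

It follows that the closed set $\{\kappa=0\}\subset\hat M$ is invariant under the flows of $\D'$ and $\p_\la$. These fields generate $T\hat M$ by brackets, so this set is also open.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

If $l\ge k+3$, then $\kappa=0$ by Section \ref{sec:fib}. If $k=1$, then $\kappa$ has no components. In the remaining cases Lemmas \ref{k2}--\ref{dich} show that either $\kappa=0$ everywhere or (b) holds. When $\kappa=0$, Proposition \ref{fibred} gives (a).

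Conversely, let $w,u^1$ be functions on the space $B$ with coordinates $x^1_0,\dots,x^1_k$. Whatever $u^2$ is, the equations $F^0=F^1=0$ reduce to the system $\Sigma_{(k)}$ on $B$. For a normalised solution of this kind, Lemma \ref{coframe} applied on $B$ gives $\omega^1$, and applied on $M$ it gives $\omega^2$. So we obtain an ISS of type $S_{k,l}$. Its form $\omega^1$ is pulled back from $B$, so $\kappa=0$. For conics, $C_x$ is the conic $x$ in its plane, and $\kappa\ne0$. Thus (a) and (b) exclude each other.

To count, fix a normalised analytic solution $(w,u^1)$ of $\Sigma_{(k)}$. By Proposition \ref{cauchy}, it depends on $2k$ functions of 2 variables. Take its Cauchy data on $\Lambda\subset M$, together with arbitrary normalised data for $u^2$. Proposition \ref{cauchy} gives a solution $(\tilde w,\tilde u^1,u^2)$ of $\Sigma_{(k,l)}$. With this $u^2$ fixed, both $(w,u^1)$ and $(\tilde w,\tilde u^1)$ solve $F^0=F^1=0$ with the same Cauchy data. The solved form of these equations determines all Taylor coefficients, so the two pairs coincide.

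Hence the data for $u^2$, which are $k+l$ functions of 3 variables, are free. By Section \ref{sec:count}, changes of normal form involve only functions of 2 variables. This completes the proof.

\section{Concluding remarks}

\begin{itemize}
\item Theorems \ref{t2} and \ref{t3} give the functional freedom for all smooth surface scrolls. For instance, in dimension six, $S_{2,2}$ structures depend on 12 functions of 3 variables, and $S_{1,3}$ structures on 4.

\item Contrary to the expectation in \cite{FK}, unbalanced scrolls do arise from the hierarchy of conformal self-duality equations. One keeps $k+1$ times of one series and $l+1$ of the other, and imposes the reduction of Theorem \ref{t3}(a).

\item For $m\ge3$, Proposition \ref{fibred} gives a triangular reduction at every gap $k_{r+1}-k_r\ge3$. Unbalanced types with smaller gaps are covered by the normal form of Theorem \ref{t1}, but we have not determined their functional freedom.
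\end{itemize}

\begin{thebibliography}{99}

\bibitem{B09} L.V. Bogdanov, A class of multidimensional integrable hierarchies and their reductions, Theor. Math. Phys. {\bf 160} (2009); arXiv:0810.2397.

\bibitem{B16} L.V. Bogdanov, SDYM equations on the self-dual background, arXiv:1612.04536.

\bibitem{BDM} L.V. Bogdanov, V.S. Dryuma, S.V. Manakov, Dunajski generalization of the second heavenly equation: dressing method and the hierarchy, J. Phys. A {\bf 40} (2007) 14383--14393.

\bibitem{DFK} M. Dunajski, E.V. Ferapontov, B. Kruglikov, On the Einstein-Weyl and conformal self-duality equations, J. Math. Phys. {\bf 56} (2015) 083501.

\bibitem{DM} M. Dunajski, L.J. Mason, Hyper-K\"ahler hierarchies and their twistor theory, Comm. Math. Phys. {\bf 213} (2000) 641--672.

\bibitem{FK1} E.V. Ferapontov, B. Kruglikov, Dispersionless integrable hierarchies and $GL(2,\mathbb R)$ geometry, arXiv:1607.01966.

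\bibitem{FK} E.V. Ferapontov, B. Kruglikov, Involutive scroll structures on solutions of 4D dispersionless integrable hierarchies, arXiv:2503.10897.

\bibitem{Grossman} D.A. Grossman, Torsion-free path geometries and integrable second order ODE systems, Selecta Math. {\bf 6} (2000) 399--442.

\bibitem{Penrose} R. Penrose, Nonlinear gravitons and curved twistor theory, Gen. Relativity Gravitation {\bf 7} (1976) 31--52.

\bibitem{Riquier} C. Riquier, {\it Les syst\`emes d'\'equations aux d\'eriv\'ees partielles}, Gauthier-Villars, Paris, 1910.

\bibitem{Shen} M. Shen, On the normal bundles of rational curves on Fano 3-folds, Asian J. Math. {\bf 16} (2012) 237--270.

\bibitem{Weyl} H. Weyl, Zur Infinitesimalgeometrie: Einordnung der projektiven und der konformen Auffassung, Nachr. Ges. Wiss. G\"ottingen (1921) 99--112.

\end{thebibliography}

\end{document}
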